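# CHEEGER CONSTANTS, SURGERY DIAGRAMS AND GEODESIC TRIANGLES

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The Cheeger constant of a finite-volume Riemannian 3-manifold $M$ is
$$h(M)=\inf_U \frac{{\rm Area}(\partial U)}{\min\{{\rm Volume}(U),\,{\rm Volume}(M-U)\}},$$
where $U$ ranges over regions with smooth boundary. Since corners can be rounded, one may equally allow piecewise smooth boundary. For hyperbolic manifolds, $h(M)$ is small exactly when the spectral gap of the Laplacian is small. Lackenby [9] discovered that $h(M)$ can be bounded above using any surgery diagram of $M$. He deduced that alternating link complements of unbounded volume never form an expanding family, and that surgery diagrams for an expanding family need a number of crossings at least quadratic in the volume. This paper gives a short and elementary proof of his bound.

We first fix terminology. A *rational surgery diagram* $D$ is a diagram in $S^2$ of a link $L\subset S^3$, with slopes in ${\Bbb Q}\cup\{\infty\}$ assigned to some of the components. It describes the manifold obtained from the exterior of $L$ by Dehn filling along those slopes. Write $G(D)$ for the 4-valent graph of the diagram and $c(D)$ for its number of crossings. Two crossings belong to the same *twist region* if they are connected by a chain of bigons, that is, two-sided regions of the diagram. The number of twist regions is $t(D)$. A compact 3-manifold is *hyperbolic* if its interior has a complete hyperbolic metric of finite volume, and all geometric quantities refer to this metric.

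The following is Theorem 1.1 of [9].

**Theorem 1.1.** (Lackenby) *If a compact orientable hyperbolic 3-manifold $M$ has a rational surgery diagram $D$, then*
$$h(M)\le 4\pi\frac{(24\sqrt2+16\sqrt3)\sqrt{t(D)}}{{\rm Volume}(M)}\le 4\pi\frac{(24\sqrt2+16\sqrt3)\sqrt{c(D)}}{{\rm Volume}(M)}.$$

We prove it with a smaller constant.

**Theorem 1.2.** *Under the same hypotheses,*
$$h(M)\le 4\pi\frac{24\sqrt{t(D)}+12}{{\rm Volume}(M)}\le 4\pi\frac{36\sqrt{t(D)}}{{\rm Volume}(M)}.$$

Theorem 1.1 follows, because $36<24\sqrt2+16\sqrt3\approx 61.7$ and $t(D)\le c(D)$.

The proof in [9] starts from the Lipton–Tarjan separator theorem [10]. It then constructs, in turn, an ordering of the crossings, a Morse function on $S^2$, a Morse function on $S^3$ and a generalised Heegaard splitting of $M$. Its deepest step, from the splitting to the Cheeger constant, is imported from [8] and rests on minimal surface theory, including the min-max theory of Pitts and Rubinstein.

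None of these ingredients is used here. Apart from basic topology and hyperbolic geometry, we quote only Menger's theorem. The argument has four steps.

1. The crossings of $D$ can be assembled by merging two sets at a time, so that only $O(\sqrt{t(D)})$ edges leave any set that occurs (Section 2).
2. The link exterior has a cell structure with one 3-cell for each crossing (Section 3).
3. The exterior maps to $M$ with its faces made of geodesic triangles, and with its boundary in closed geodesics or far out in the cusps (Section 4).
4. A set of crossings determines a region of $M$, consisting of the points that its cells cover an odd number of times. For the sets in step 1, this region has small boundary area. If $h(M)$ were too large, the volumes of these regions could never pass from below one third of ${\rm Volume}(M)$ to above two thirds (Section 5).

The closest precedent is the work of Gromov and Guth on knot distortion [6, Section 4]; see also Gromov [5]. They straighten a triangulation mapped to a closed hyperbolic manifold, and use the Cheeger constant to obstruct breaking the mod 2 fundamental cycle into small pieces. Step 4 is an application of their idea. Earlier, Bachman, Cooper and White [2] had used geodesic triangles in place of minimal surfaces to build sweepouts from Heegaard splittings of closed manifolds. Straightening goes back to Gromov and W. Thurston, and our treatment of the filled tori imitates Thurston's spinning construction [13]. The cell structure is a truncated form of D. Thurston's octahedral decomposition (see [7]). Step 1 adapts a known use of Menger's theorem in planar graphs [1, 11].

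The contribution of this paper is to apply straightening directly to the cells of the diagram. The surgery solid tori then need not be triangulated, and the surgery coefficients enter no estimate. The bounds in [9] on the max-width and bridge number of a link are bypassed, and we do not reprove them.

## 2. The carving-width of diagrams

In this section, we assemble the crossings of a diagram. Graphs may have loops and multiple edges. For a set $S$ of vertices, $\partial S$ denotes the set of edges with exactly one endpoint in $S$. In the 4-valent graph $G(D)$, the number $|\partial S|$ is always even.

Fix an integer $n\ge4$, and define *$n$-carvable* sets of crossings recursively. A single crossing is $n$-carvable. A disjoint union $S$ of two $n$-carvable sets is $n$-carvable provided that $|\partial S|\le n$. When the set of all crossings is $n$-carvable, one says that $G(D)$ has *carving-width* at most $n$. This notion is due to Seymour and Thomas [12], and was applied to knot diagrams in [3].

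We use the edge form of Menger's theorem [4, Section 3.3].

**Theorem 2.1.** (Menger) *Let $P$ and $Q$ be disjoint sets of vertices in a finite graph, and let $k$ be a positive integer. Either there are $k$ edge-disjoint paths from $P$ to $Q$, or the vertices can be partitioned into two sets, containing $P$ and $Q$ respectively, with fewer than $k$ edges between them.*

**Proposition 2.2.** *Let $D$ be a connected diagram with at least one crossing, and let $k>2\sqrt{t(D)}$ be an integer. Then the set of all crossings of $D$ is $4k$-carvable.*

*Proof.* A twist region can be built up one crossing at a time, with each new crossing joined to an earlier one by the two edges of a bigon. Such an addition does not increase the size of the boundary. So each twist region is $4k$-carvable, and has at most 4 boundary edges.

Contract each twist region to a vertex and delete loops. This gives a connected graph $T$ in $S^2$, with $t(D)$ vertices, each of degree at most 4. We identify a set of vertices of $T$ with the corresponding set of crossings, which has the same boundary. Call a non-empty set $S$ of vertices of $T$ *admissible* if $|\partial S|\le4k$ and $T-S$ is connected or empty. The set of all vertices is admissible, so it suffices to show that every admissible set $S$ is $4k$-carvable. We use induction on $|S|$, the case $|S|=1$ having been treated above.

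Suppose first that $|\partial S|\le 4k-2$. Choose $v\in S$ adjacent to $T-S$, or arbitrarily if $T-S$ is empty. Then $|\partial(S-v)|$ is at most $|\partial S|+2$ in the first case, and at most 4 in the second. So $S-v$ is admissible, and $S=(S-v)\cup\{v\}$ is $4k$-carvable.

Suppose now that $|\partial S|=4k$. Choose a spanning tree of $T-S$, discard the other edges of $T-S$, and remove from $S^2$ a thin open neighbourhood of the tree. What remains is a graph $H$ in a disc. Its vertices are those of $S$, together with $4k$ vertices of degree one on the boundary circle, which we call *terminals*. Every component of $H$ contains a terminal, because $T$ is connected. Divide the terminals into four consecutive blocks $P_1,P_2,P_3,P_4$ of size $k$.

There cannot be both $k$ edge-disjoint paths from $P_1$ to $P_3$ and $k$ edge-disjoint paths from $P_2$ to $P_4$. Indeed, by planarity, each path of the first family would meet each path of the second at a vertex of $S$. A vertex lies on at most two paths of each family, so we would have $k^2\le4|S|\le4t(D)$.

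Hence, after relabelling, Theorem 2.1 partitions the vertices of $H$ into $U_1\supset P_1$ and $U_3\supset P_3$, with fewer than $k$ edges between them. Choose the partition to minimise the number of these *cut edges*. For $i=1,3$, we check that $S_i=S\cap U_i$ is admissible.

- It is non-empty, since one of the $k$ edges at $P_i$ is not cut.
- An edge of $\partial S_i$ is either cut, or ends at one of the at most $3k$ terminals in $U_i$. So $|\partial S_i|<4k$.
- Each component of the subgraph spanned by $U_1$ or by $U_3$ contains a terminal, for otherwise moving it to the other side would reduce the number of cut edges. So $(T-S)\cup S_3$ and $(T-S)\cup S_1$ span connected subgraphs of $T$. These are $T-S_1$ and $T-S_3$.

By induction, $S_1$ and $S_3$ are $4k$-carvable, and therefore so is $S$. $\square$

## 3. The cells of a link exterior

In this section, we cut the exterior $X$ of $L$ into polyhedra. Faces of the same polyhedron may be glued to each other. From now on, all chains, homology groups and degrees have coefficients in ${\Bbb Z}/2$.

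**Lemma 3.1.** *Let $D$ be a connected diagram with at least one crossing. Then $X$ has a cell structure with one 3-cell $B_v$ for each crossing $v$, with the following properties.*

1. *Each $B_v$ is a polyhedron whose faces are eight quadrilaterals, four triangles and two hexagons.*
2. *For any set $S$ of crossings, the boundary of the chain $\sum_{v\in S}B_v$ consists of $2|\partial S|$ quadrilaterals and some faces in $\partial X$.*

*Proof.* View $S^3$ as the suspension of the diagram sphere, so that each point of $S^2$ lies on a vertical arc from the south pole to the north pole. Place $L$ so that it projects vertically to $D$, and form $X$ by removing a thin tube about $L$. The dual graph of $G(D)$ divides $S^2$ into squares, one around each crossing. Their suspensions divide $S^3$ into balls, each containing one overstrand and one understrand.

For each edge $e$ of $G(D)$, the suspension of the dual edge is a disc that $L$ punctures once. It meets $X$ in an annulus $W_e$. Divide $W_e$ into two quadrilaterals, using the vertical arcs from the top of the tube to the north pole and from the bottom of the tube to the south pole.

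In each ball, insert two vertical triangles. One joins the top of the tube about the overstrand to the north pole. The other joins the bottom of the tube about the understrand to the south pole. Removing the two tubes and cutting along these triangles amounts to cutting two disjoint grooves in the surface of the ball. The result is again a ball, and this is $B_v$. Its faces are two quadrilaterals for each of the four edge-ends at $v$, two copies of each triangle, and the surfaces of the two tubes. Each of these last two has been slit lengthways into a hexagon, bounded by four half-meridians and two copies of the slit.

In the boundary of $\sum_{v\in S}B_v$, the triangles cancel in pairs and the hexagons lie in $\partial X$. The annulus $W_e$ occurs once for each end of $e$ in $S$, so it survives exactly when $e\in\partial S$. $\square$

## 4. Straightening the cells

In this section, we map these cells into the hyperbolic manifold. We now write $M$ for the interior ${\Bbb H}^3/\Gamma$, and $p\colon{\Bbb H}^3\to M$ for the projection. A *geodesic triangle* is the convex hull of three points of ${\Bbb H}^3$, or the image of such a set in $M$. It may be degenerate, and its area is always less than $\pi$.

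Let $g\colon N\to M$ be a map from a compact 3-manifold. Its *degree* over a point $x\notin g(\partial N)$ is the image of the fundamental class under
$$H_3(N,\partial N)\to H_3(M,M-x)={\Bbb Z}/2.$$
This is locally constant in $x$, and is unchanged by homotopies during which $\partial N$ avoids $x$. In the same way, any 3-chain mapped into $M$ has a degree over each point outside the image of its boundary, and this degree is additive in the chain.

Let $C$ be a union of disjoint closed horoball neighbourhoods of all the cusps of $M$. It is empty if $M$ is closed.

**Lemma 4.1.** *Give $X$ the cell structure of Lemma 3.1. There is a set $Z\subset M$, which is the union of $C$ and finitely many closed geodesics and points, and a map $f\colon(X,\partial X)\to(M,Z)$, with the following properties.*

1. *The map $f$ has degree one over every point of $M-Z$.*
2. *On any $m$-sided face, each lift of $f$ to ${\Bbb H}^3$ has image in a union of $m-2$ geodesic triangles.*

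*Proof.* The union of $X$ and the surgery solid tori embeds in $M$ as a compact core that contains $M-C$ and has its boundary in $C$. This embedding has degree one over $M-C$. Every loop in $M$ is freely homotopic to a closed geodesic, a constant loop or a loop in $C$. So we may homotope the embedding, fixing its boundary, until each solid torus is first retracted to its core circle and then mapped to a loop of one of these three kinds. Let $Z$ be the union of $C$ and these loops. The solid tori now contribute nothing to the degree outside $Z$. Hence the restriction $f_0\colon(X,\partial X)\to(M,Z)$ satisfies (1).

Pull back $p$ along $f_0$, to obtain a cover $\tilde X$ of $X$ and a $\Gamma$-equivariant map $F_0\colon\tilde X\to{\Bbb H}^3$. Define another equivariant map $F$, one orbit of cells at a time. It agrees with $F_0$ on vertices, and sends edges to geodesic segments. The boundary of an $m$-sided face is then a geodesic polygon. The cone on this polygon from one of its vertices is a contractible union of $m-2$ geodesic triangles, and we extend $F$ over the face with image in this cone. Finally, extend over the 3-cells, using the contractibility of ${\Bbb H}^3$. Then $F$ descends to a map $f$ satisfying (2).

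The homotopy from $F_0$ to $F$ along geodesics is equivariant, so it also descends to $M$. Each face in $\partial\tilde X$ is sent by $F_0$ into a horoball, line or point contained in $p^{-1}(Z)$. This set is convex, so the face stays in it under $F$ and throughout the homotopy. Thus $\partial X$ stays in $Z$, and $f$ satisfies (1). $\square$

## 5. The Cheeger constant

We can now prove the main result.

*Proof of Theorem 1.2.* A disconnected diagram expresses $M$ as a connected sum. As $M$ is irreducible, one connected piece of the diagram already describes $M$, and its twist number is no larger. So we may assume that $D$ is connected. It has a crossing, because $\pi_1(M)$ is not cyclic. In particular $t(D)\ge1$, which gives the second inequality of the theorem.

Set $V={\rm Volume}(M)$ and $k=\lfloor2\sqrt{t(D)}\rfloor+1$, so that $k\ge3$. The first inequality will follow from
$$h(M)\,V\le48\pi k.$$
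Suppose that this fails. Then we may choose $C$ so small that
$${\rm Volume}(C)<V/3\qquad{\rm and}\qquad 16\pi k+{\rm Area}(\partial C)<h(M)\,V/3.$$
Take $f$ and $Z$ from Lemma 4.1.

Call an open set $U\subset M-C$ *simple* if its frontier lies in the union of $Z$ and at most $16k$ geodesic triangles. Its closure is then a region of the same volume, whose boundary is piecewise smooth and has area at most $16\pi k+{\rm Area}(\partial C)$. By the definition of $h(M)$,
$$\text{no simple set has volume in }[V/3,\,2V/3].\tag{$*$}$$

For a set $S$ of crossings, let $O(S)$ be the set of points of $M-Z$ over which the image under $f$ of the chain $\sum_{v\in S}B_v$ has degree defined and equal to one. The degree is locally constant. So $O(S)$ is open and, by Lemma 3.1, its frontier lies in the union of $Z$ and the images of $2|\partial S|$ quadrilaterals. Each of these images lies in two geodesic triangles. Hence $O(S)$ is simple whenever $|\partial S|\le4k$.

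We claim that ${\rm Volume}(O(S))<V/3$ for every $4k$-carvable set $S$.

Consider first a single crossing $v$. The map from the polyhedron $B_v$ to $M$ lifts to a map $F\colon B_v\to{\Bbb H}^3$. By Lemmas 3.1 and 4.1, $F(\partial B_v)$ lies in a union of
$$8\cdot2+4\cdot1+2\cdot4=28\le16k$$
geodesic triangles. Use the Klein model, in which ${\Bbb H}^3$ is the unit ball of ${\Bbb R}^3$ and geodesic triangles are Euclidean triangles. For $s\in[0,1]$, define $g_s\colon B_v\to M$ by $g_s(y)=p(sF(y))$. Scaling takes triangles to triangles, so the set $U_s$ of points of $M-Z$ over which $g_s$ has degree one is simple.

The volume of $U_s$ is continuous in $s$. Indeed, over each point outside the null set $g_{s_0}(\partial B_v)$, the degree of $g_s$ is constant for $s$ near $s_0$, so dominated convergence applies. Since $g_0$ is constant, $U_0$ is empty. By $(*)$, therefore, $U_1$ has volume less than $V/3$. But $U_1$ and $O(\{v\})$ agree up to a null set. This proves the claim for a single crossing.

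Now let $S$ be the disjoint union of sets $S'$ and $S''$ that satisfy the claim, with $|\partial S|\le4k$. Degrees add, so $O(S)\subset O(S')\cup O(S'')$ up to a null set. Hence $O(S)$ has volume less than $2V/3$. It is simple, so by $(*)$ its volume is less than $V/3$. The claim follows by induction.

By Proposition 2.2, the claim applies when $S$ is the set of all crossings. The chain is then the fundamental class of $X$, so Lemma 4.1 gives $O(S)=M-Z$. This has volume $V-{\rm Volume}(C)>2V/3$, which is a contradiction. $\square$
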